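\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Flag-transitive point-imprimitive $2$-designs]{A short proof of the classification of flag-transitive point-imprimitive $2$-designs with $\lambda\leq 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devillers and Praeger completed the classification of flag-transitive, point-imprimitive $2$-$(v,k,\la)$ designs with $\la\leq4$ by showing, with the help of a computer, that none has $100$ or more points. We prove this by hand. The main tools are two counting arguments with Sylow subgroups, both valid for every $\la$, and Jordan's theorem on primitive groups.
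\end{abstract}

\maketitle

\section{Introduction}

A \emph{$2$-$(v,k,\la)$ design} $\cD=(\cP,\cB)$ is a family $\cB$ of $k$-subsets, the \emph{blocks}, of a set $\cP$ of $v$ \emph{points}, such that any two points lie together in exactly $\la$ blocks. We always require $2<k<v$. A \emph{flag} is a pair $(\alpha,B)$ with $\alpha\in B\in\cB$. We are concerned with designs having a group of automorphisms that is transitive on flags and imprimitive on points.

Devillers and Praeger \cite[Theorem 2]{DP} showed that there are exactly eleven such designs with $\la\leq4$ and $v<100$, and that these have $v\in\{15,16,36,45,96\}$. In a second paper \cite{DP2} they removed the restriction on $v$. Our purpose is to give a simpler proof of that result.

\begin{theorem}[{\cite[Theorem 1.1]{DP2}}]\label{t:main}
If a $2$-$(v,k,\la)$ design $\cD$ with $\la\leq4$ has a flag-transitive, point-imprimitive group of automorphisms, then $v\in\{15,16,36,45,96\}$ and $\cD$ is among the eleven designs of \cite[Theorem 2]{DP}.
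\end{theorem}

As in \cite{DP2}, we take the computer-assisted list for $v<100$ from \cite{DP}, and the task is to exclude $v\geq100$. In \cite{DP2} this is done using the Magma library of primitive groups, searches through the subgroups of these groups, and machine tests of candidate blocks. Our argument needs neither a computer nor the classification of finite simple groups. Apart from textbook material, it uses only theorems of Jordan and Manning, the classical lists of primitive groups of degrees $10$, $15$ and $16$, and one character of $A_7$.

\subsection{Earlier work and parameters}\label{s:survey}

Higman and McLaughlin \cite{HM} proved that a flag-transitive group is point-primitive when $\la=1$, and Davies \cite{Dav} showed that each $\la$ allows only finitely many imprimitive examples. The case $\la=2$ was settled in \cite{DLPX}. Zhang and Zhou \cite{ZZ} treated $\la\leq4$ for groups that are \emph{quasiprimitive} on points, meaning that every nontrivial normal subgroup is transitive. More recently Montinaro \cite{Mon}, using the classification of finite simple groups, determined the possible parameters for all prime $\la$. None of these results is used in our treatment of $v\geq100$.

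The following notation largely agrees with \cite{DP2}. The designs induced on a class and on the set of classes were studied by Camina and Zieschang \cite{CZ}; our `supports' are the blocks of the second of these.

\begin{hypothesis}\label{h}
\begin{enumerate}[(a)]
\item $\cD=(\cP,\cB)$ is a $2$-$(v,k,\la)$ design with $b$ blocks, of which $r=bk/v$ pass through each point. Put $n=r/\gcd(r,\la)$.
\item $G$ is a flag-transitive group of automorphisms of $\cD$ preserving a partition $\cC$ of $\cP$ into $d\geq2$ classes of size $c\geq2$. The kernel of $G$ on $\cC$ is $K$, and $D=G/K$ is the group induced on $\cC$.
\item The nonempty intersections of blocks with classes have size $\ell$. The \emph{support} of a block is the set of $m=k/\ell$ classes that it meets, and each support belongs to $\mu$ blocks.
\end{enumerate}
\end{hypothesis}

The numbers $\ell$ and $\mu$ are well defined by flag-transitivity, and $\ell\geq2$ because two points of a class lie in a block. In Section~\ref{s:methods} we obtain restrictions that hold for all $\la$, and in Section~\ref{s:small} we deduce Theorem~\ref{t:main} from them.

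\section{General restrictions}\label{s:methods}

Throughout this section Hypothesis~\ref{h} holds, and $\alpha\in\Delta\in\cC$. The first lemma collects known counts (see \cite[Lemma 5]{DP}, \cite[Section 2]{CZ} and \cite[Proposition 9]{MS}). We include the short proofs.

\begin{lemma}\label{l:count}
\begin{enumerate}[(i)]
\item If $\Gamma\subseteq\cP\setminus\{\alpha\}$ is $G_\alpha$-invariant, then $r|B\cap\Gamma|=\la|\Gamma|$ for each block $B$ through $\alpha$, and so $n$ divides $|\Gamma|$. In particular $n$ is coprime to $v$.
\item There is a positive integer $x$ such that
\[
\frac r\la=\frac{c-1}{\ell-1}=\frac{d-1}{x},\qquad k=xc+\ell,\qquad x(\ell-1)<\la .
\]
\item If $\Delta'\neq\Delta$ is a class, then exactly $\la c/\ell$ blocks contain $\alpha$ and meet $\Delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $|B\cap\Gamma|$ is the same for all blocks $B$ through $\alpha$, and count the flags $(\beta,B)$ with $\beta\in\Gamma$ and $\alpha\in B$. The choice $\Gamma=\cP\setminus\{\alpha\}$ shows that $n$ divides $v-1$. Counting the flags $(\beta,B)$ with $\beta\in\Delta'$ and $\alpha\in B$ gives (iii).

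By (i), $r(k-1)=\la(cd-1)$ and $r(\ell-1)=\la(c-1)$. So the integer $x=k-1-d(\ell-1)$ satisfies $rx=\la(d-1)>0$, and $r(k-\ell)=\la c(d-1)=rxc$. Fisher's inequality $r\geq k$ now yields $\la c>r(\ell-1)>xc(\ell-1)$, which completes (ii).
\end{proof}

We use the following standard fact without further comment: the orbit lengths of a Sylow $p$-subgroup of a transitive group are divisible by the $p$-part of the degree.

The next result is the key to the proof. The Frattini argument is applied to $K$ in \cite[Proposition 2.6]{DP2}, for a prime not dividing $c$, to produce a subdesign. Here we take a prime that divides $c$, and count orbits on flags instead.

\begin{proposition}\label{p:kernel}
Suppose that $K$ is transitive on each class.
\begin{enumerate}[(a)]
\item The orbits of $K_\alpha$ on the blocks through $\alpha$ have a common length $t$, which divides both $r$ and $\la c/\ell$. Moreover $n$ divides $r/t$.
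\item If $c=jp$, where $p$ is prime and $j<p$, then $n$ divides $\la(j-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The orbits have a common length $t$ dividing $r$ because $K_\alpha\trianglelefteq G_\alpha$. The set of blocks in Lemma~\ref{l:count}(iii) is $K_\alpha$-invariant, so $t$ divides $\la c/\ell$. Since $n$ is coprime to $c$ and to $\la/\gcd(r,\la)$, we have $\gcd(r,\la c)=\gcd(r,\la)$. Thus $t$ divides $\gcd(r,\la)=r/n$.

(b) By (a), the number $u=dr/t$ of $K$-orbits on flags is a multiple of $n$. Let $P$ be a Sylow $p$-subgroup of $K$. As $c<p^2$, all $P$-orbits on points have length $p$. Consider the triples $(\beta,B,\gamma)$ in which $\beta$ and $\gamma$ lie in the block $B$ and in the same class, but in different $P$-orbits. There are $\la v(c-p)$ of them. Sort them according to the $K$-orbit containing the flag $(\beta,B)$.

The group $N_G(P)$ permutes the triples. It is also transitive on the set of $K$-orbits on flags, since $G=KN_G(P)$ by the Frattini argument. So each of the $u$ orbits receives the same number of triples, and hence $n$ divides $\la v(c-p)=\la vp(j-1)$. Finally, $n$ is coprime to $v$, and therefore to $p$.
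\end{proof}

Our second Sylow argument concerns the supports. The divisibility conditions in part (a) come from \cite{CZ}; see also \cite[Section 2]{Mon}.

\begin{proposition}\label{p:support}
\begin{enumerate}[(a)]
\item The number $\mu$ divides $b$, $rc/\ell$ and $\la c^2/\ell^2$. If $K$ is transitive on each class, then $\mu\geq c/\ell$.
\item If $m$ is a power of a prime $p$ and $d<2m$, then $b/\mu\equiv0$ or $1\pmod p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The three numbers count all blocks, the blocks meeting a given class, and the blocks meeting two given classes. Each of these conditions depends only on the support. If $K$ is transitive on each class and $B$ meets $\Delta$, then the images of $B$ under $K$ have the same support and cover $\Delta$, so there are at least $c/\ell$ of them.

(b) Let $P$ be a Sylow $p$-subgroup of $G$, and suppose that $P$ fixes a support $S$. The stabiliser $G_S$ is transitive on $S$, and hence so is its Sylow subgroup $P$. Since $d<2m$, the group $P$ has at most one orbit of length $m$ on $\cC$. Thus it fixes at most one of the $b/\mu$ supports.
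\end{proof}

We end the section with the facts about primitive groups that we need. Part (a) is due to Jordan and Manning \cite[Theorems 13.9 and 13.10]{W}, and part (b) can be read from Sims's 1970 table \cite{Sims}.

\begin{theorem}\label{t:prim}
Let $H$ be a primitive group of degree $e$ that does not contain $A_e$.
\begin{enumerate}[(a)]
\item Let $g\in H$ have prime order $p$, with $q$ cycles of length $p$ and $f$ fixed points. If $q=1$ then $f\leq2$. If $q\leq5$ and $p\geq7$ then $f\leq6$.
\item If $e=10$ and $H$ is $2$-transitive, then $H$ has a $2$-transitive normal subgroup $\PSL(2,9)$. If $e=15$, then $H$ is $A_6$, $S_6$, $A_7$, or $\GL(4,2)$ acting on nonzero vectors. If $e=16$, then $H$ has a regular normal subgroup.
\end{enumerate}
\end{theorem}

\section{Ruling out designs with at least $100$ points}\label{s:small}

From now on Hypothesis~\ref{h} holds with $\la\leq4$ and $v\geq100$. We may choose $\cC$ so that we are in one of two cases.

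\smallskip\noindent
\emph{Case I: $K$ is transitive on each class.} If $G$ has a nontrivial normal subgroup that is intransitive on points, we take its orbits as the classes.

\smallskip\noindent
\emph{Case II: $G$ is quasiprimitive on points, and is faithful and primitive on $\cC$.} If there is no such subgroup, then $K=1$ for every choice of $\cC$, and we take $d$ as small as possible.

\smallskip
The possible parameters are shown in Table~\ref{tab}, where $p$ denotes the largest prime divisor of $c$. The last two columns name the lemma that excludes each line in each case. The table is essentially part of \cite[Proposition 8]{DP}, but it is quick to derive.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccccccc|cc|}
\hline
Line&$\la$&$n$&$k$&$b$&$c$&$d$&$\ell$&$m$&$p$&Case I&Case II\\
\hline
1&$2,3,4$&9&12&$75\la$&10&10&2&6&5&\ref{l:most1}&\ref{l:most2}\\
2&4&13&16&637&14&14&2&8&7&\ref{l:most1}&\ref{l:most2}\\
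3&3&15&18&640&16&16&2&9&2&\ref{l:nine}&\ref{l:two}\\
4&$2,4$&21&24&$847\la/2$&22&22&2&12&11&\ref{l:most1}&\ref{l:most2}\\
5&3&33&36&3179&34&34&2&18&17&\ref{l:most1}&\ref{l:most2}\\
6&4&45&48&7935&46&46&2&24&23&\ref{l:most1}&\ref{l:most2}\\
\hline
7&3&7&18&140&8&15&2&9&2&\ref{l:nine}&\ref{l:last}\\
8&3&7&18&140&15&8&3&6&5&\ref{l:most1}&\ref{l:most2}\\
9&4&10&24&385&11&21&2&12&11&\ref{l:eleven}&\ref{l:most2}\\
10&4&10&24&385&21&11&3&8&7&\ref{l:most1}&\ref{l:most2}\\
11&3&16&36&748&33&17&3&12&11&\ref{l:most1}&\ref{l:most2}\\
\hline
12&4&9&32&315&10&28&2&16&5&\ref{l:most1}&\ref{l:two}\\
13&4&9&32&315&28&10&4&8&7&\ref{l:most1}&\ref{l:most2}\\
14&4&25&80&2470&26&76&2&40&13&\ref{l:most1}&\ref{l:most2}\\
15&4&25&80&2470&76&26&4&20&19&\ref{l:most1}&\ref{l:most2}\\
\hline
\end{tabular}
\medskip
\caption{Parameters with $\la\leq4$ and $v\geq100$}\label{tab}
\end{table}

\begin{lemma}\label{l:table}
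We have $r=\la n$, and the parameters form a line of Table~\ref{tab}.
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:count}(ii). Put $y=x(\ell-1)$. Since $1\leq y<\la\leq4$, either $\ell=2$ or $x=1$. So $r/\la$ is an integer, and hence equals $n$. It follows that
\[
k=y(n+1)+2,\qquad (c,d,\ell)=(n+1,\,yn+1,\,2)\ \text{ or }\ (yn+1,\,n+1,\,y+1).
\]
Also $k$ divides $vr=\la n(n+1)(yn+1)$.

If $y=1$, then $n\geq9$, and $k=n+3$ divides $12\la$. This gives Lines 1--6.

If $y=2$, then $n\geq7$, $k=2(n+2)$ and $n(n+1)(2n+1)\equiv-6\pmod{n+2}$. So $n+2$ divides $18$ when $\la=3$, and divides $12$ when $\la=4$. This gives Lines 7--11, together with $(\la,c,\ell)=(3,17,2)$, which contradicts Lemma~\ref{l:count}(iii).

If $y=3$, then $\la=4$, $n\geq6$, and $k=3n+5$ divides $9vr\equiv-160\pmod k$. Hence $k=32$ or $80$, giving Lines 12--15.
\end{proof}

\begin{remark}
In the arXiv version of \cite{DP2}, Line 2 (with $v=196$) is discarded on the ground that $b$ is not an integer. This seems to come from the misprint $r=42$ in \cite[Proposition 8]{DP}. In fact $r=52$ and $b=637$, so the line has to be considered. It needs no special treatment here.
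\end{remark}

We begin with Case I, where Proposition~\ref{p:kernel} removes all but three lines at once.

\begin{lemma}\label{l:most1}
In Case I, only Lines $3$, $7$ and $9$ can occur.
\end{lemma}

\begin{proof}
In every other line $c=jp$ with $2\leq j\leq4<p$, so $n$ divides $\la(j-1)$ by Proposition~\ref{p:kernel}(b). If $j=2$, this fails because $n>4$. If $j=3$, then $(n,2\la)$ is $(7,6)$, $(10,8)$ or $(16,6)$. If $j=4$, then $(n,3\la)$ is $(9,12)$ or $(25,12)$. So it fails in these cases too.
\end{proof}

\begin{lemma}\label{l:nine}
Lines $3$ and $7$ do not occur in Case I.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:support}(a), $\mu\geq c/2$, and $\mu$ divides $\gcd(640,360,192)=8$ in Line 3 and $\gcd(140,84,48)=4$ in Line 7. So $b/\mu$ is $80$ or $35$, and both are congruent to $2$ modulo $3$. As $m=9$ and $d<18$, this contradicts Proposition~\ref{p:support}(b).
\end{proof}

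The cyclic quotient of order $10$ in the next proof also appears in \cite[Lemma 3.8]{DP2}.

\begin{lemma}\label{l:eleven}
Line $9$ does not occur in Case I.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:kernel}(a), $t$ divides $\gcd(40,22)=2$. An element of odd order in $K_\alpha$ therefore fixes each block through $\alpha$. It fixes such a block pointwise, because $\ell=2$, and so it is trivial. Hence $|K|=11\cdot2^a$ for some $a$, and $K$ is soluble by Burnside's theorem.

A minimal normal subgroup $P$ of $G$ inside $K$ is elementary abelian with orbits of length $11$, so $|P|=11$. Now $G_\alpha$ acts on $P\setminus\{1\}$ as it does on $\Delta\setminus\{\alpha\}$, where $\Delta$ is the class of $\alpha$. This action is transitive by Lemma~\ref{l:count}(i), since $n=10$. Thus $G/C_G(P)$ is cyclic of order $10$. As $5$ does not divide $|K|$, the group $D$ has a normal subgroup of index $5$.

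This subgroup contains a Sylow $7$-subgroup $Q$ of $D$, so by the Frattini argument $N_D(Q)$ has an element $h$ of order $5$. The group $Q$ has three orbits of length $7$ on $\cC$, and $h$ fixes each of them setwise. But the normaliser of a group of order $7$ in $S_7$ has order $42$. So $h$ is trivial on all three orbits, a contradiction.
\end{proof}

We turn to Case II, where we regard $G$ as a primitive subgroup of $S_d$.

\begin{lemma}\label{l:most2}
In Case II, $G$ does not contain $A_d$, and only Lines $3$, $7$ and $12$ can occur.
\end{lemma}

\begin{proof}
Suppose that $G\geq A_d$. Then every $m$-subset of $\cC$ is a support, so $b=\mu\binom dm$. However $\binom dm>b$ in all lines with $d\geq14$, while $\binom{10}{6}=210$ and $\binom{11}{8}=165$ do not divide $b$ in Lines 1 and 10. This leaves Lines 8 and 13, where $d=m+2$ and $\mu=m-1\in\{5,7\}$. The stabiliser of a support is transitive on the $\mu$ blocks with that support. Its simple normal subgroup $A_m$ has index dividing $4$, and fixes all these blocks because $|A_m|>\mu!$. So $\mu$ divides $4$, which is false.

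Thus Theorem~\ref{t:prim}(a) applies to $G$, whose order is divisible by $v=cd$. In Lines 1, 2, 4, 5 and 6 we have $c=d=2p$, so $G$ contains a Sylow $p$-subgroup of $S_{2p}$, and hence a $p$-cycle with $p$ fixed classes. In Lines 8, 9, 10, 11, 13 and 15 we have $p+3\leq d<2p$, so an element of order $p$ is a $p$-cycle with at least three fixed classes. In Line 14, an element of order $13$ has at most five cycles of length $13$, and at least eleven fixed classes. Each of these contradicts Theorem~\ref{t:prim}(a).
\end{proof}

\begin{lemma}\label{l:two}
Lines $3$ and $12$ do not occur in Case II.
\end{lemma}

\begin{proof}
In Line 3, $G$ has a normal subgroup of order $16$ by Theorem~\ref{t:prim}(b). It is intransitive on the $256$ points, contrary to quasiprimitivity.

In Line 12, let $\alpha\in\Delta\in\cC$. Since $n=9$ and $c=10$, Lemma~\ref{l:count}(i) shows that the group $L$ induced by $G_\Delta$ on $\Delta$ is $2$-transitive. It also shows that the orbits of $G_\Delta$ on the other $27$ classes have lengths divisible by $9$. One of these lengths is odd, so there is a class $\Delta'$ for which $X=G_\Delta\cap G_{\Delta'}$ has index $9$ or $27$ in $G_\Delta$.

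By Theorem~\ref{t:prim}(b), $L$ has a $2$-transitive normal subgroup $T$ equal to $\PSL(2,9)$ or $A_{10}$. Neither group has a proper subgroup of index dividing $27$. Indeed, $\PSL(2,9)\cong A_6$ has no subgroup of order $40$ or $120$. Such a subgroup of $A_{10}$ would be transitive and contain a $7$-cycle, hence be primitive, contrary to Theorem~\ref{t:prim}(a).

So the group induced by $X$ on $\Delta$ contains $T$, and $X_\alpha$ is transitive on $\Delta\setminus\{\alpha\}$. Now $X_\alpha$ permutes the $\la c/\ell=20$ blocks that contain $\alpha$ and meet $\Delta'$, and each of them contains exactly one point of $\Delta\setminus\{\alpha\}$. Therefore $9$ divides $20$, a contradiction.
\end{proof}

\begin{lemma}\label{l:last}
Line $7$ does not occur in Case II.
\end{lemma}

\begin{proof}
As $r=21$ divides $|G|$, Theorem~\ref{t:prim}(b) gives $G=\GL(4,2)$ or $A_7$. Let $(\alpha,B)$ be a flag.

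Suppose that $G=\GL(4,2)$, so that $|G_B|=20160/140=144$. A Sylow $3$-subgroup of $G_B$ is transitive on the nine classes in the support of $B$. It is also a Sylow subgroup of $G$, so it preserves a decomposition $\mathbb F_2^4=V_1\oplus V_2$ into $2$-spaces, and its orbit of length $9$ is the complement of $V_1\cup V_2$. Hence $G_B$ preserves $V_1\cup V_2$, and so lies in $\GL(2,2)\wr S_2$. This group has order $72$, a contradiction.

Thus $G=A_7$, with $|G_\alpha|=21$ and $|G_B|=18$. Since $A_7$ has no element of order $21$, the group $G_\alpha$ has $14$ elements of order $3$ and $6$ of order $7$. The group $G_B$ has index $2$ in a Sylow $3$-normaliser $3^2{:}4$, so it has $8$ elements of order $3$ and $9$ involutions. By \cite{Atlas}, $A_7$ has an irreducible character $\chi$ of degree $10$ with value $-2$ on involutions, $1$ on all elements of order $3$, and $(-1\pm\sqrt{-7})/2$ on elements of order $7$. Its multiplicities in the permutation characters on points and on blocks are therefore
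\[
\frac{10+14-3}{21}=1\qquad\text{and}\qquad\frac{10+8-18}{18}=0,
\]
respectively. But the point-block incidence matrix $A$ has rank $v$, since $AA^{\mathsf T}=(r-\la)I+\la J$ is nonsingular. So the permutation module on points embeds in the permutation module on blocks, and we have a contradiction.
\end{proof}

Lemmas~\ref{l:most1}--\ref{l:last} exclude every line of Table~\ref{tab} in both cases. Hence a design as in Theorem~\ref{t:main} has $v<100$, and by \cite[Theorem 2]{DP} it is one of the eleven designs listed there. This proves Theorem~\ref{t:main}.

\end{document}
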